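\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all,cmtip]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{F^\bullet}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\id}{\mathrm{id}}

\title{Wrong way functoriality via the universal property\\ of deformation groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}{\bf Abstract}\end{center}
We give a short proof of the functoriality theorem of Carrillo Rouse and Karegar Baneh Kohal for pushforward maps along Lie groupoid immersions. The original proof depends on a symmetry theorem for iterated normal groupoids, which is the subject of a separate article. We replace that article by Hadamard's lemma. It describes all the maps into a deformation space, and it follows that the two double deformations of a square of immersions have the same universal property. The immersions need not be injective and the groupoids need not be Hausdorff.

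\section{Introduction and motivation}

The Gysin map of an oriented embedding of manifolds is the Thom isomorphism of the normal bundle, followed by extension by zero from a tubular neighborhood. For an immersion of Lie groupoids $j:G\to H$, the role of the tubular neighborhood is played by the deformation groupoid
\[
\D(j)=N(j)\times\{0\}\ \sqcup\ H\times\R^*,
\]
which joins the normal groupoid $N(j)$ to $H$. This idea goes back to Connes and to Hilsum and Skandalis \cite{HS}.

Carrillo Rouse and Karegar Baneh Kohal \cite{CK} made it axiomatic. A \emph{CS-theory} assigns to each Lie groupoid $G$ a module $\F(G)$ over a fixed ring, subject to two axioms.
\begin{enumerate}
\item[(A1)] Each closed saturated Lie subgroupoid $K\subseteq G$ has a restriction map $r^G_K:\F(G)\to\F(K)$, with $r^G_G=\id$ and $r^K_L\circ r^G_K=r^G_L$.
\item[(A2)] For each Lie groupoid immersion $j$, the restriction $r_0:\F(\D(j))\to\F(N(j))$ is bijective.
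\end{enumerate}
As in \cite{CK}, it is understood that isomorphisms of Lie groupoids identify the modules and their restriction maps. Let $r_1$ be the restriction to the fiber at $1$. The \emph{deformation index} of $j:G\to H$ is
\[
\ind^j=r_1\circ r_0^{-1}:\F(N(j))\to\F(H).
\]
If $j$ is oriented by a Thom isomorphism $T_j:\F(G)\to\F(N(j))$ (definition \ref{defThom}), its \emph{pushforward} is $j_!=\ind^j\circ T_j$.

Throughout, we fix a commutative square of Lie groupoid immersions
\begin{equation}\label{square}
\vcenter{\xymatrix{
G_1\ar[r]^-{i_1}\ar[d]_-{j_1}&G_2\ar[d]^-{j_2}\\
H_1\ar[r]_-{i_2}&H_2
}}
\end{equation}
whose normal differentials
\[
J_0=N(j_2,j_1):N(i_1)\to N(i_2),\qquad I_0=N(i_2,i_1):N(j_1)\to N(j_2)
\]
are immersions too. They are the zero fibers of the immersions
\[
J=\D(j_2,j_1):\D(i_1)\to\D(i_2),\qquad I=\D(i_2,i_1):\D(j_1)\to\D(j_2).
\]
We prove the following two statements, which are theorems 1.1 and 1.2 of \cite{CK}. The second is the main result of that paper.

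\begin{theorem}[Pushforward functoriality I]\label{thmI}
There is a canonical identification $N(J_0)=N(I_0)$, and in every CS-theory
\[
\ind^{i_2}\circ\ind^{J_0}=\ind^{j_2}\circ\ind^{I_0}.
\]
\end{theorem}

\begin{theorem}[Pushforward functoriality II]\label{thmII}
If the CS-theory $\F$ has the Thom isomorphism property, and if $J$ and $I$ are $\F$-oriented, then
\[
j_{2!}\circ i_{1!}=i_{2!}\circ j_{1!}:\ \F(G_1)\to\F(H_2).
\]
\end{theorem}

The conventions are those of \cite{CK}: $i_1$ and $j_1$ are oriented, so that their pushforwards are defined, while $j_2$ and $i_2$ are oriented as the fibers at $1$ of $J$ and $I$.

The difficulty in both theorems is geometric. One must exchange the two directions of the square, by means of Lie groupoid isomorphisms
\begin{equation}\label{needed}
N(J_0)\cong N(I_0),\qquad N(J)\cong\D(I_0),\qquad \D(J_0)\cong N(I).
\end{equation}
In \cite[theorem 2.3]{CK} the first one is quoted from \cite{Kar}. There it is obtained by developing pullbacks and quotients of double vector bundles, presenting both sides as double quotients in $3\times3$ exact diagrams, and comparing the diagrams node by node. The other two are stated as a consequence in \cite[corollary 2.8]{CK}.

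We never compute an iterated normal bundle. Instead we look at maps \emph{into} the deformation spaces. For an immersion $j:Y\to X$ and a submersion $t:Z\to\R$, a map $Z\to\D(j)$ over $\R$ is the same as a map of pairs from $(Z,Z_{t=0})$ to $(X,Y)$. Using this twice, a map $Z\to\D(J)$ over $\R^2$ is the same as a map of squares
\begin{equation}\label{cube}
\vcenter{\xymatrix{
Z_{s=t=0}\ar[r]\ar[d]&Z_{s=0}\ar[d]\\
Z_{t=0}\ar[r]&Z
}}
\qquad\longrightarrow\qquad
\vcenter{\xymatrix{
G_1\ar[r]\ar[d]&G_2\ar[d]\\
H_1\ar[r]&H_2.
}}
\end{equation}
This description does not depend on which direction was deformed first. Hence $\D(J)\cong\D(I)$, and the three isomorphisms (\ref{needed}) are the restrictions of this one to the origin and to the two axes.

\subsection*{Earlier work, applications}

Double deformation is a known way to prove functoriality of Gysin maps; see Rost \cite{Rost} for schemes and Carrillo Rouse and Wang \cite{CW} for groupoids. The formal step in section \ref{secfunct} is the diagram chase of \cite{CK}, written as equations. The universal property in lemma \ref{universal} is the smooth counterpart of the description of the algebraic deformation space as a Weil restriction, due to Hekking, Khan and Rydh \cite{HKR}. Dubouloz and Mayeux \cite{DM} use universal properties of dilatations to compare iterated deformation spaces of closed subschemes.

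For cleanly intersecting embedded submanifolds, the double normal bundle has symmetric descriptions by a bifiltered algebra of functions \cite{MP} and as a subquotient of the double tangent bundle \cite{Mei}. Multiple deformation spaces of submanifolds appear in \cite{HP,LM}. These works do not treat non-injective immersions, for which functions need not separate the points of $\D(j)$, and the applications in \cite{CK} require such immersions. What we contribute is the proof of theorem \ref{symmetry}, which handles non-injectivity, smoothness and the groupoid law by one argument. We use no result from the works just mentioned.

In section \ref{secappl} we deduce the composition law for two immersions. The results of \cite{CK} on \'etale groupoids and on equivariant orbifold $K$-theory are derived there as applications of theorem \ref{thmII}; we do not revisit those derivations.

\section{Deformation groupoids, their symmetry and deformation indices}

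Manifolds and maps are smooth, and manifolds may be non-Hausdorff.

\subsection{The universal property of the deformation to the normal cone}

We first recall the standard definitions that enter the statements above \cite{HS,Ca,CK}. Let $j:Y\to X$ be an immersion, with normal bundle $\pi_j:N(j)=j^*TX/TY\to Y$. The set $\D(j)=N(j)\times\{0\}\sqcup X\times\R^*$ has projections
\[
t:\D(j)\to\R,\qquad p_j:\D(j)\to X,\qquad\text{with } p_j=j\circ\pi_j\text{ on }N(j).
\]
A \emph{slice chart} consists of coordinates $(x,y)$ on an open set $U\subseteq X$, and an open set $U_0\subseteq Y$ which $j$ maps diffeomorphically onto $\{y=0\}$. The sets $U_0$ cover $Y$. The manifold $\D(j)$ is covered by the open set $X\times\R^*$ and by the charts
\begin{equation}\label{chart}
(x,\xi,t):\ N(j)|_{U_0}\sqcup (U\times\R^*)\ \xrightarrow{\ \cong\ }\ \{(x,\xi,t):(x,t\xi)\in U\},
\end{equation}
where $\xi=y/t$ for $t\neq0$ and $\xi=dy$ for $t=0$.

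A morphism $(k,k_0)$ from $j$ to another immersion $j'$, meaning that $kj=j'k_0$, induces a map $\D(k,k_0):\D(j)\to\D(j')$. It is $k$ for $t\ne0$ and the normal differential $N(k,k_0)$ for $t=0$. If $j$ is a Lie groupoid immersion, the maps induced by the structure maps make $\D(j)$ and $N(j)$ Lie groupoids. By construction, $p_j$ and $\pi_j$ are then groupoid morphisms, and the fibers of $t$ are closed and saturated.

\begin{lemma}[Universal property]\label{universal}
Let $t:Z\to\R$ be a submersion, with zero fiber $Z_0$. Then
\[
\varphi\longmapsto(f,f_0)=(p_j\circ\varphi,\ \pi_j\circ\varphi|_{Z_0})
\]
is a bijection from the maps $\varphi:Z\to\D(j)$ commuting with $t$ to the pairs of maps $f:Z\to X$, $f_0:Z_0\to Y$ such that $f|_{Z_0}=jf_0$.
\end{lemma}

We call $(f,f_0)$ the \emph{components} of $\varphi$. Note that $\D(k,k_0)\circ\varphi$ has components $(kf,k_0f_0)$.

\begin{proof}
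Fix $(f,f_0)$. It suffices to show that $\varphi$ exists and is unique on every small enough open subset of $Z$, because the local solutions then glue. Off $Z_0$, the only solution is $(f,t)$.

Given $z\in Z_0$, take a slice chart with $f_0(z)\in U_0$. Consider any open set $W$ with $f(W)\subseteq U$ and $f_0(W\cap Z_0)\subseteq U_0$; small neighborhoods of $z$ have this property. A solution on $W$ must take its values in the chart (\ref{chart}), where it must be given by
\[
\Big(x\circ f,\ \frac{y\circ f}{t},\ t\Big)
\]
on the dense subset $W\setminus Z_0$. So there is at most one. Since $t$ is a submersion and $y\circ f$ vanishes where $t$ does, Hadamard's lemma shows that $(y\circ f)/t$ extends smoothly to $W$. The formula therefore defines a map $\varphi$ from $W$ to the chart, with $p_j\varphi=f$. On $W\cap Z_0$ this gives $j\pi_j\varphi=jf_0$, and so $\pi_j\varphi=f_0$ because $j$ is injective on $U_0$.
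\end{proof}

We also need to know that a family of immersions can be deformed fiber by fiber.

\begin{lemma}\label{family}
Let $X$ and $Y$ have submersions $t$ to $\R$. Let $k:Y\to X$ commute with $t$, and suppose that each fiber $k_a:Y_{t=a}\to X_{t=a}$ is an immersion. Then $k$ is an immersion. If $s$ denotes the deformation parameter of $\D(k)$, and $t$ also denotes $t\circ p_k$, then $(s,t):\D(k)\to\R^2$ is a submersion and
\[
\D(k)_{t=a}=\D(k_a).
\]
\end{lemma}

\begin{proof}
A vector killed by $dk$ is killed by $dt$, so it is tangent to a fiber, and so it is zero. Since $t$ is a submersion on $Y$, we can choose slice charts for $k$ in which $t$ is one of the coordinates $x$. Then $s$ and $t$ are two of the coordinates $(x,y/s,s)$ of $\D(k)$, and setting $t=a$ gives the charts of $\D(k_a)$. Over $s\neq0$ both claims are clear.
\end{proof}

This identification is induced by the inclusions of the fibers. It is therefore linear on normal bundles, and it respects groupoid structures when they are present.

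\subsection{Symmetry of the double deformation groupoid}

Return to the square (\ref{square}). Write $t$ for the parameter of $\D(i_1)$ and $\D(i_2)$, and $s$ for that of $\D(j_1)$ and $\D(j_2)$. The fibers of $J$ are $J_0$ and $j_2$, and those of $I$ are $I_0$ and $i_2$. By lemma \ref{family}, $J$ and $I$ are immersions, so we can form the Lie groupoids
\[
P=\D(J)\quad\text{with new parameter }s,\qquad P'=\D(I)\quad\text{with new parameter }t.
\]
By the same lemma, $(s,t)$ is a submersion on each of them, and their restrictions to four lines of $\R^2$ are:
\begin{equation}\label{table}
\begin{array}{c|cccc}
 & s=0 & t=0 & s=1 & t=1\\ \hline
P & N(J) & \D(J_0) & \D(i_2) & \D(j_2)\\
P' & \D(I_0) & N(I) & \D(i_2) & \D(j_2)
\end{array}
\end{equation}

\begin{theorem}[Symmetry]\label{symmetry}
There is a canonical isomorphism of Lie groupoids $\Phi:P\to P'$ over $\R^2$, which is the identity over $s=1$ and over $t=1$. Over the origin it identifies $N(J_0)$ and $N(I_0)$ with a single groupoid $V$, and the bundle projections
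\begin{equation}\label{corner}
\vcenter{\xymatrix{
V\ar[r]^-{\pi_{I_0}}\ar[d]_-{\pi_{J_0}}&N(j_1)\ar[d]^-{\pi_{j_1}}\\
N(i_1)\ar[r]_-{\pi_{i_1}}&G_1
}}
\end{equation}
form a commutative square, which is a morphism of vector bundles in both directions.
\end{theorem}

\begin{proof}
{\bf The diffeomorphism.} We work with the manifolds of arrows. Let $(s,t):Z\to\R^2$ be a submersion. By lemma \ref{universal} for the parameter $s$, a map $\varphi:Z\to P$ over $\R^2$ amounts to two maps commuting with $t$,
\[
u:Z\to\D(i_2),\qquad v:Z_{s=0}\to\D(i_1),\qquad\text{with } u|_{s=0}=Jv.
\]
Now $t$ is a submersion on $Z$ and on $Z_{s=0}$, so the lemma applies again. It replaces $u$ by its components $(f,h)$ and $v$ by its components $(g,e)$. It also shows that $u|_{s=0}=Jv$ if and only if $(f,h)|_{s=0}=(j_2g,j_1e)$. Thus $\varphi$ amounts to four \emph{components}
\[
f:Z\to H_2,\quad g:Z_{s=0}\to G_2,\quad h:Z_{t=0}\to H_1,\quad e:Z_{s=t=0}\to G_1,
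\]
subject only to
\[
f|_{t=0}=i_2h,\qquad g|_{t=0}=i_1e,\qquad f|_{s=0}=j_2g,\qquad h|_{s=0}=j_1e.
\]
This is a map of squares (\ref{cube}). Exchanging the two directions, we see that the same data describe the maps $Z\to P'$ over $\R^2$.

In both cases the components of a map are obtained by composing it with the components of the identity. Let $\Phi:P\to P'$ be the map with the same components as $\id_P$, and $\Psi:P'\to P$ the map with the same components as $\id_{P'}$. Composition with $\Phi$ or $\Psi$ does not change components, so $\Psi\Phi=\id$ and $\Phi\Psi=\id$.

{\bf The groupoid law.} On their respective domains, the components $(f,g,h,e)$ of the two identities are
\begin{equation}\label{taut}
\begin{aligned}
&(p_{i_2}p_J,\ \ p_{i_1}\pi_J,\ \ \pi_{i_2}p_J,\ \ \pi_{i_1}\pi_J)&&\text{for }P,\\
&(p_{j_2}p_I,\ \ \pi_{j_2}p_I,\ \ p_{j_1}\pi_I,\ \ \pi_{j_1}\pi_I)&&\text{for }P'.
\end{aligned}
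\end{equation}
All of them are groupoid morphisms. Let $\sigma$ be the source or the target map, with units regarded as arrows. Then $\Phi\sigma$ and $\sigma\Phi$ have the same components, so they are equal. In particular $\Phi$ preserves units and composable pairs. The manifold $P^{(2)}$ of composable pairs submerses onto $P$, hence to $\R^2$, so we may take $Z=P^{(2)}$. The maps $(a,b)\mapsto\Phi(ab)$ and $(a,b)\mapsto\Phi(a)\Phi(b)$ have the same components, so they too are equal.

{\bf The restrictions.} Over $t=1$, the pair $(f,g)$ is $(p_{j_2},\pi_{j_2})$ in both rows of (\ref{taut}). By lemma \ref{universal}, $\Phi$ is the identity of $\D(j_2)$ there. The case $s=1$ is symmetric.

Over $t=0$, consider the two maps $\pi_I\Phi$ and $\D(\pi_{i_2},\pi_{i_1})$ from $\D(J_0)$ to $\D(j_1)$. By (\ref{taut}), both have as components the pair $(h,e)$ of $\id_P$, so they agree. At $s=0$ this reads $\pi_{I_0}\Phi=N(\pi_{i_2},\pi_{i_1})$, which is a vector bundle map covering $\pi_{i_1}$. Symmetrically, $\pi_{J_0}\Psi$ is a vector bundle map covering $\pi_{j_1}$.
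\end{proof}

\begin{remark}
On $V$, the map $\Phi$ is the expected flip. Indeed, each point of $N(J_0)$ lies on a local section of $P\to\R^2$. If $f(s,t)$ is the first component of that section, the point is the class of $\partial_s\partial_tf(0,0)$, and its image under $\Phi$ is the class of $\partial_t\partial_sf(0,0)$.
\end{remark}

\subsection{Deformation indices and functoriality}\label{secfunct}

From now on we identify $P$ with $P'$, and so the two rows of (\ref{table}) with each other.

\begin{proof}[Proof of theorem \ref{thmI}]
For $c\in\F(P)$, write $c(s,t)$ for its restriction to the fiber over $(s,t)$. Restrict $c$ to the lines $t=0$ and $s=1$, and then to the lines $s=0$ and $t=1$. By (A1) and (\ref{table}),
\[
\ind^{i_2}\,\ind^{J_0}\,c(0,0)=c(1,1)=\ind^{j_2}\,\ind^{I_0}\,c(0,0).
\]
Every element of $\F(V)$ is of the form $c(0,0)$, because both restrictions
\[
\F(\D(I))\longrightarrow\F(N(I))=\F(\D(J_0))\longrightarrow\F(V)
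\]
are bijective by (A2).
\end{proof}

The next notions are those of \cite[section 2.3]{CK}. A \emph{vb-groupoid} over $G$ is a Lie groupoid $E$ whose arrows and units are vector bundles over those of $G$, and whose structure maps are bundle maps covering those of $G$. The normal groupoid of an immersion is an example.

\begin{definition}\label{defThom}
An \emph{$\F$-orientation} of a vb-groupoid $E\to G$ is an isomorphism $T_{G,E}:\F(G)\to\F(E)$ such that, for each closed saturated Lie subgroupoid $K\subseteq G$, there is an isomorphism $T_{K,E|_K}:\F(K)\to\F(E|_K)$ with
\begin{equation}\label{natural}
r^E_{E|_K}\circ T_{G,E}=T_{K,E|_K}\circ r^G_K.
\end{equation}
An orientation $T_j$ of an immersion $j$ is an orientation of $N(j)$. The theory has the \emph{Thom isomorphism property} if
\[
T_{E_1,E}\circ T_{G,E_1}=T_{E_2,E}\circ T_{G,E_2}
\]
whenever $E\to E_1\to G$ and $E\to E_2\to G$ form a commutative square of oriented vb-groupoids.
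\end{definition}

By lemma \ref{family}, the fibers of $N(J)$ at $t=0$ and $t=1$ are $N(J_0)$ and $N(j_2)$. So $T_J$ restricts to Thom isomorphisms $T_{J_0}$ and $T_{j_2}$. In the same way $T_I$ restricts to $T_{I_0}$ and $T_{i_2}$.

\begin{proof}[Proof of theorem \ref{thmII}]
By (\ref{table}), $T_J$ maps $\F(\D(i_1))$ to $\F(N(J))=\F(\D(I_0))$. By (\ref{natural}), it commutes with restriction to $t=0$ and to $t=1$. Therefore
\[
T_{j_2}\circ\ind^{i_1}=\ind^{I_0}\circ T_{J_0}.
\]
This gives the first of the following formulas, and the second is symmetric:
\begin{align*}
j_{2!}\circ i_{1!}&=(\ind^{j_2}\circ\ind^{I_0})\circ(T_{J_0}\circ T_{i_1}),\\
i_{2!}\circ j_{1!}&=(\ind^{i_2}\circ\ind^{J_0})\circ(T_{I_0}\circ T_{j_1}).
\end{align*}
The left factors agree by theorem \ref{thmI}. The right factors agree by the Thom isomorphism property for the square (\ref{corner}).
\end{proof}

\begin{remark}\leavevmode
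\begin{itemize}
\item The Thom isomorphism property is used only through the identity $T_{J_0}T_{i_1}=T_{I_0}T_{j_1}$. So the proof also applies when that property is read as a compatibility condition on the chosen orientations.
\item For theories such as $K$-theory, (A2) is meant with the deformation restricted to $[0,1]$. In that convention one restricts $\Phi$ to $[0,1]^2$ and replaces the four lines in (\ref{table}) by the four sides of this square. The proofs of both theorems are then unchanged.
\end{itemize}
\end{remark}

\section{Application: composition of immersions}\label{secappl}

The case used in the applications of \cite{CK} is $H_1=G_1$ and $j_1=\id$, oriented by $T_{\id}=\id$.

\begin{corollary}
Let $\F$ be a CS-theory with the Thom isomorphism property, and let $i:G\to H$ and $j:H\to K$ be Lie groupoid immersions. Then $\D(j,\id):\D(i)\to\D(ji)$ and $\D(ji,i):\D(\id_G)\to\D(j)$ are immersions. If these two maps and $i$ are $\F$-oriented, then, for the induced orientations of $j$ and $ji$,
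\[
j_!\circ i_!=(j\circ i)_!.
\]
\end{corollary}

\begin{proof}
Take $i_1=i$, $j_1=\id$, $j_2=j$ and $i_2=ji$. The bundle map $J_0:N(i)\to N(ji)$ covers the identity, and it is injective because $dj$ is. The map $I_0:G\to N(j)$ is $i$ followed by the zero section. Both are immersions, so lemma \ref{family} and theorem \ref{thmII} apply. They give $j_!\circ i_!=(ji)_!\circ w$, where $w=\ind^{\id}$.

It remains to see that $w=\id$. For $c\in\F(G\times\R)=\F(\D(\id_G))$ we have $c(1)=w\,c(0)$. Applying the reflection $t\mapsto1-t$ gives $c(0)=w\,c(1)$. Since $c(0)$ is arbitrary, $w^2=\id$. For $c\in\F(G\times\R^2)$, restriction to the diagonal gives $c(1,1)=w\,c(0,0)$, while restriction to the lines $t=0$ and $s=1$ gives $c(1,1)=w^2c(0,0)$. By (A2), used twice, $c(0,0)$ is arbitrary. Hence $w=w^2=\id$.
\end{proof}

\end{document}
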